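\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Every matrix is a product of $\lfloor n/2\rfloor+2$ Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\lfloor n/2\rfloor+2$ Toeplitz factors suffice for every complex $n\times n$ matrix, whatever its rank. This improves the bound $2n+5$ of Ye and Lim and is only one more than the number needed for a generic matrix. The constant $2$ cannot be lowered, and the worst case for $n=3$ is exactly three factors. The bound also holds for Hankel factors. Every real matrix is a product of $\lceil n/2\rceil+2$ real Toeplitz matrices. The proof carries out Gaussian elimination in a Fourier basis, two rows for each factor, and then perturbs the result into a Toeplitz decomposition.
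\end{abstract}
\maketitle

A matrix decomposition replaces one difficult matrix by several easy ones, and its usefulness depends on how many there are. Toeplitz matrices $(t_{j-i})$ and Hankel matrices $(h_{i+j})$ are among the easiest to compute with. Ye and Lim \cite{YL} discovered that each $A\in\C^{n\times n}$ has a \emph{Toeplitz decomposition}
\[
A=T_1T_2\cdots T_r,
\]
in which all factors are Toeplitz, and likewise a \emph{Hankel decomposition}. They obtained $r=\lfloor n/2\rfloor+1$ for generic $A$, but about four times as many factors for arbitrary $A$.

In this article we show that passing from generic to arbitrary matrices costs at most one factor. Let $r(n)$ be the least $r$ that works for all $A\in\C^{n\times n}$. Our main result, Theorem~\ref{thm:main}, is the upper bound in
\[
\lfloor n/2\rfloor+1\le r(n)\le\lfloor n/2\rfloor+2 .
\]
The lower bound is attained for $n=2$ and the upper bound for $n=3$. We do not determine which of the two values occurs for $n\ge4$.

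\section{Why $\lfloor n/2\rfloor+2$}\label{sec:why}

Scalars can be moved from one factor to another, so products of $r$ Toeplitz matrices depend on at most $r(2n-2)+1$ parameters. This forces $r(n)\ge\lfloor n/2\rfloor+1$. Ye and Lim wrote an invertible matrix as a product of two generic ones, and a singular matrix as a Toeplitz matrix between two invertible ones. This gave $2\lfloor n/2\rfloor+2$ factors in the invertible case and $r(n)\le4\lfloor n/2\rfloor+5$. They showed that $r(2)=2$ and conjectured that $r(n)=\lfloor n/2\rfloor+1$ for all $n$.

Garc\'ia-Marco, M\'arquez-Corbella, and Seco \cite{GMS} disproved the conjecture by showing that $\diag(1,2,3)$ is not a product of two Toeplitz matrices. Thus $c=2$ is the smallest integer for which $r(n)\le\lfloor n/2\rfloor+c$ could hold for all $n$. They also proved $r(3)\le4$ and $r(4)\le9$, and that $2\lfloor n/2\rfloor+4$ factors suffice in rank $n-1$. More recently, Ju and Kim \cite{JK} studied varieties of products of structured matrices and derived lower bounds from displacement rank. The general upper bound recorded there is still that of \cite{YL}.

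We borrow two ideas. The first is displacement structure \cite{KKM}, in particular the passage from Toeplitz and Hankel matrices to Loewner and Cauchy-like matrices \cite{Fiedler,GKO}. The second is to start from Gaussian elimination, which was used in \cite{YL} to write a generic matrix as a product of $2n$ Toeplitz matrices and $n$ permutation matrices.

\section{Displacement structure}\label{sec:disp}

Throughout, $n\ge2$ and $m=\lfloor n/2\rfloor$. We write $M[I,J]$ for a submatrix, with a colon standing for all rows or all columns, and $v[I]$ for a subvector. Vectors indexed by a subset of $\{1,\dots,n\}$ are extended by zero when necessary. \emph{Generic} refers to the Zariski topology, whereas limits and neighborhoods are Euclidean.

Fix $z>0$ and let $\lambda_1,\dots,\lambda_n$ be the roots of $\lambda^n=-z^n$. Partition the indices as
\[
\{1,\dots,n\}=B_0\sqcup B_1\sqcup\dots\sqcup B_m,
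\]
where $B_1,\dots,B_m$ correspond to the pairs of complex conjugate roots, in any order. If $n$ is even, $B_0$ is empty. If $n$ is odd, $B_0=\{o\}$ with $\lambda_o=-z$. Put $J_i=B_i\cup\dots\cup B_m$ and $B_{m+1}=J_{m+1}=\varnothing$. Let
\[
\Lambda=\diag(\lambda_1,\dots,\lambda_n),\qquad F=(\lambda_j^{k-1})_{j,k=1}^n,\qquad \widehat A=FAF^{-1}\Lambda^{-1}.
\]
Principal submatrices of $\Lambda$ are also denoted by $\Lambda$. Given a column $x$ and a row $y$, a matrix $U$ has \emph{type} $(x,y)$ if
\[
[\Lambda,U]:=\Lambda U-U\Lambda=x\alpha+\beta y
\]
for some row $\alpha$ and column $\beta$. Note that a matrix $U$ is determined by its diagonal and by $[\Lambda,U]$, and that the latter can be any matrix with zero diagonal.

\begin{lemma}\label{lem:type}
Let $x_{-1}=\one=(1,\dots,1)^\tp$ and $y_{m+1}=\one^\tp$. For $0\le i\le m$, let the column $x_i$ and the row $y_i$ satisfy $x_{i,k}y_{i,k}=\tau_i\lambda_k$ for all $k$, where $\tau_i\ne0$. If $\widehat A=U_0U_1\cdots U_{m+1}$ with $U_i$ of type $(x_{i-1},y_i)$, then $A$ is a product of $m+2$ Toeplitz matrices.
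\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eq:Ti}
T_i=F^{-1}\diag(x_{i-1})^{-1}U_i\diag(y_i)^{-1}\Lambda F .
\end{equation}
Then $A=\tau_0\cdots\tau_m\,T_0\cdots T_{m+1}$, and $FT_iF^{-1}$ has type $(\one,\one^\tp\Lambda)$. The matrix $Z=F^{-1}\Lambda F$ sends $e_k$ to $e_{k+1}$ for $k<n$ and $e_n$ to $-z^ne_1$. Since $F^{-1}\one=e_1$ and $\one^\tp\Lambda F=-nz^ne_n^\tp$, the commutator $[Z,T_i]$ vanishes outside its first row and last column. This says that $T_i$ is Toeplitz.
\end{proof}

For an index set $J$ and $\nu\notin\{\lambda_1,\dots,\lambda_n\}$, consider the column
\[
c(\nu)=c_J(\nu)=\bigl(1/(\lambda_k-\nu)\bigr)_{k\in J}.
\]
Any $|J|$ of these columns are linearly independent, so a proper subspace of $\C^J$ contains only finitely many of them. Let $\Lo_J$ be the span of the matrices $c(\nu)c(\nu)^\tp$, and put $\Lo=\Lo_{J_0}$. Each $\Lo_J$ contains invertible matrices, and for $|J|=2$ it consists of all symmetric matrices. Elements of $\Lo$ have type $(\one,\one^\tp)$, because $[\Lambda,cc^\tp]=\one c^\tp-c\one^\tp$ for $c=c(\nu)$.

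\begin{lemma}\label{lem:limit}
Let $J=B\sqcup J'$ with $B=\{a,b\}$ and $J'\neq\varnothing$, and let $C=[c_J(\nu_1),c_J(\nu_2)]$ with $\nu_1\ne\nu_2$. There is an $N\in\C^{J\times J'}$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $\ker N^\tp=\im C$, the matrix $N[J',:]$ is diagonal and invertible, and $N[B,:]$ has no zero entry.
\item The map $L\mapsto L'=N^\tp LN$ takes $\Lo_J$ onto $\Lo_{J'}$.
\item If $L'$ is invertible and $\Omega$ is an invertible diagonal $2\times2$ matrix, then
\[
\lim_{t\to\infty}(L+tC\Omega C^\tp)^{-1}=N(L')^{-1}N^\tp .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $N$ by the partial fraction expansion
\[
N^\tp c_J(\nu)=\frac{(\nu-\nu_1)(\nu-\nu_2)}{(\nu-\lambda_a)(\nu-\lambda_b)}\,c_{J'}(\nu).
\]
Both (i) and (ii) can be read off from this identity. For (iii), write the symmetric form $L+tC\Omega C^\tp$ in a basis beginning with the columns of $N$. Only the last $2\times2$ block depends on $t$, and there the coefficient of $t$ is invertible. In this basis the inverse therefore tends to $(L')^{-1}\oplus0$.
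\end{proof}

\begin{corollary}\label{cor:descent}
Let $J,J'$ be as above. Let $\mathcal U\subseteq\C^{J'\times d}$ be Zariski open and invariant under nonzero row scalings. Fix some sets of columns, each of size at most $|J'|$, and call a matrix admissible if each of these sets of its columns is independent. Suppose that every admissible $M'\in\C^{J'\times d}$ satisfies $(L')^{-1}M'\in\mathcal U$ for some $L'\in\Lo_{J'}$.

Then for every admissible $M\in\C^{J\times d}$, a generic $L\in\Lo_J$ is invertible and satisfies $(L^{-1}M)[J',:]\in\mathcal U$. The same holds for a generic $L$ in any linear hyperplane of $\Lo_J$.
\end{corollary}

\begin{proof}
It suffices to find one such $L$. For generic $\nu_1,\nu_2$, the matrix $M'=N^\tp M$ is admissible. Choose $L'$ for $M'$ and lift it to $L\in\Lo_J$. By Lemma~\ref{lem:limit}, $L+tC\Omega C^\tp$ works for large $t$.

A given hyperplane contains neither of the matrices $c(\nu_l)c(\nu_l)^\tp$ when the $\nu_l$ are generic. So we can choose $\Omega$ with $C\Omega C^\tp$ in the hyperplane, and move $L$ into it by adding a multiple of $c(\nu_1)c(\nu_1)^\tp$. This does not change $L'$.
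\end{proof}

By repetition, the assertion about generic $L\in\Lo_J$ holds whenever $|J\setminus J'|$ is even.

The first factor of our decompositions will come from $\Lo$. Let $y_0$ be the row with entries $1$ on $J_1$ and $0$ on $B_0$. For $L\in\Lo$, put
\[
U(L)=L\diag(y_0)+I-\diag(y_0).
\]
Thus $U(L)=L$ for even $n$, while for odd $n$ column $o$ is replaced by $e_o$. We have
\begin{equation}\label{eq:rows}
(U(L)^{-1}M)[J_1,:]=L[J_1,J_1]^{-1}M[J_1,:],
\end{equation}
and $L[J_1,J_1]$ ranges over all of $\Lo_{J_1}$.

\section{Toeplitz decomposition of regular matrices}\label{sec:reg}

Call an $n\times n$ matrix \emph{$l$-elementary} if it agrees with $I$ outside the rows $B_l$. Let $P\in\C^{J_i\times n}$ have $P[J_l,J_l]$ invertible for $i<l\le m$. For $l\geq i$, let $P^{(l)}$ be the identity matrix with its rows $J_l$ replaced by those of $P$. Block Gaussian elimination gives
\[
P^{(i)}=V_i\cdots V_m,\qquad V_l=P^{(l)}(P^{(l+1)})^{-1},
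\]
where $V_l$ is $l$-elementary. Put $\Delta_l=[\Lambda,V_l]$. Starting from $y_{m+1}=\one^\tp$, define for $l=m,m-1,\dots,\max(i,1)$ the rows
\begin{equation}\label{eq:rec}
\phi_l=-y_{l+1}[B_l]\,\Delta_l[B_l,B_l]^{-1},\qquad y_l=y_{l+1}+\phi_l\Delta_l .
\end{equation}
By construction, $y_l$ vanishes on $B_l$. We need the following conditions.
\begin{itemize}
\item[(a$_l$)] $\Delta_l[B_l,B_l]$ is invertible, i.e., both off-diagonal entries of $V_l[B_l,B_l]$ are nonzero.
\item[(b$_l$)] If $l<m$, then $\Delta_l[B_l,B_{l+1}]$ is invertible.
\item[(c$_l$)] $y_l$ has no zero entry outside $B_l$.
\end{itemize}
For $l=0$ there is just one condition.
\begin{itemize}
\item[(b$_0$)] If $n$ is odd, then the two entries of $\Delta_0[B_0,B_1]$ are different.
\end{itemize}

For $i\ge1$, we call $P\in\C^{J_i\times n}$ \emph{regular} if $P[J_l,J_l]$ is invertible and (a$_l$), (b$_l$), (c$_l$) hold for all $i\le l\le m$. We call it \emph{almost regular} if the same is true, except that $P[J_i,J_i]$ may be singular and $y_i$ may have zeros outside $J_i$. In both cases $\phi_l$ has support exactly $B_l$.

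Both properties are Zariski open. They are also invariant under $P\mapsto DP$ for invertible diagonal $D$. Indeed, if $D_l$ agrees with $D$ on $J_l$ and with $I$ elsewhere, then $V_l$ becomes $D_lV_lD_{l+1}^{-1}$ and $y_l$ becomes $y_lD_l^{-1}$.

\begin{theorem}\label{thm:reg}
Suppose that $\widehat A=U(L)P$, where $L\in\Lo$ and $U(L)$ is invertible. If $P[J_1,:]$ is regular and $P$ satisfies {\upshape(b$_0$)}, then $A$ is a product of $m+2$ Toeplitz matrices.
\end{theorem}

The plan is to cut each $V_i$ into two halves and to join the second half of $V_{i-1}$ to the first half of $V_i$. The resulting matrices have the types required in Lemma~\ref{lem:type}, except that all products $x_{i,k}y_{i,k}$ vanish. A perturbation then makes these products nonzero.

To be precise, keep $y_0$ and $y_{m+1}$ as above. A \emph{chain} consists of matrices $U_1,\dots,U_{m+1}$ and the following data. For $0\le i\le m$ there are a column $x_i$ with support exactly $B_i$, a row $y_i$ with support exactly the complement of $B_i$, and a number $\tau_i\ne0$. For $1\le i\le m+1$ there are $\alpha_i,\beta_i$ with
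\begin{gather}
[\Lambda,U_i]=x_{i-1}\alpha_i+\beta_iy_i,\label{eq:chain1}\\
\tau_{i-1}\frac{\alpha_{i,k}}{y_{i-1,k}}+\tau_i\frac{\beta_{i,k}}{x_{i,k}}=0\qquad(k\in B_i).\label{eq:chain2}
\end{gather}
For $n=5$, with the blocks listed in order and $*$ denoting a nonzero entry, the supports are
\[
\begin{array}{c|c|c}
i&x_i^\tp&y_i\\\hline
0&(*,0,0,0,0)&(0,*,*,*,*)\\
1&(0,*,*,0,0)&(*,0,0,*,*)\\
2&(0,0,0,*,*)&(*,*,*,0,0)
\end{array}
\]

\begin{lemma}\label{lem:deform}
Suppose that every $M$ near $\widehat A$ can be written as $M=U(L)U_1\cdots U_{m+1}$, where $L\in\Lo$, the $U_i$ form a chain, and all data depend analytically on $M$. Then $A$ is a product of $m+2$ Toeplitz matrices.
\end{lemma}

\begin{proof}
For $0\le i\le m$, leave the nonzero entries of $x_i,y_i$ unchanged and replace the zero entries by
\[
x_{i,k}(\eps)=\eps\tau_i\lambda_k/y_{i,k}\quad(k\notin B_i),\qquad
y_{i,k}(\eps)=\eps\tau_i\lambda_k/x_{i,k}\quad(k\in B_i).
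\]
Then $x_{i,k}(\eps)y_{i,k}(\eps)=\eps\tau_i\lambda_k$ for all $k$. Put $y_{m+1}(\eps)=\one^\tp$. For $1\le i\le m+1$, let $\beta_{i,k}(\eps)=\beta_{i,k}$ if $k\in B_i$, and $\beta_{i,k}(\eps)=-x_{i-1,k}(\eps)\alpha_{i,k}/y_{i,k}$ otherwise. The diagonal of \eqref{eq:chain1} shows that $\beta_i(0)=\beta_i$. By \eqref{eq:chain2}, the matrix
\[
x_{i-1}(\eps)\alpha_i+\beta_i(\eps)y_i(\eps)
\]
has zero diagonal. It therefore equals $[\Lambda,U_i(\eps)]$ for a unique $U_i(\eps)$ with the same diagonal as $U_i$. Finally, $U_0(\eps)=L\diag(y_0(\eps))+I-\diag(y_0)$ has type $(\one,y_0(\eps))$.

The map $\Phi(M,\eps)=U_0(\eps)\cdots U_{m+1}(\eps)$ is analytic, and $\Phi(M,0)=M$. By the implicit function theorem, $\Phi(M,\eps)=\widehat A$ has a solution $M$ for every small $\eps$. Take $\eps\ne0$ and apply Lemma~\ref{lem:type}.
\end{proof}

\begin{lemma}\label{lem:split}
Let $1\le i\le m$ and let $V_i$ be $i$-elementary, with $\Delta_i=[\Lambda,V_i]$. Suppose that
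\[
\phi_i\Delta_i=y_i-\theta_iy_{i+1},\qquad\theta_i\in\{0,1\},
\]
where $\phi_i$ has support $B_i$, and $y_i,y_{i+1}$ vanish on $B_i,B_{i+1}$ respectively. Let $\tau_{i-1}\ne0$, and let $f_{i-1},y_{i-1}$ be rows that are independent on $B_i$, with $y_{i-1}$ nowhere zero on $B_i$. Then $V_i=S_iR_i$ with $i$-elementary factors such that
\begin{equation}\label{eq:split}
S_i[B_i,B_i]=I,\qquad[\Lambda,S_i]=g_iy_i,\qquad[\Lambda,R_i]=x_if_i-\theta_ig_iy_{i+1}.
\end{equation}
Here $x_i$ has support $B_i$, the column $g_i$ vanishes outside $B_i$, and \eqref{eq:chain2} holds with $f_{i-1},g_i$ in place of $\alpha_i,\beta_i$ and some $\tau_i\ne0$. All these objects depend analytically on the data. If $i<m$ and {\upshape(b$_i$)} holds, then $f_i,y_i$ are independent on $B_{i+1}$.
\end{lemma}

\begin{proof}
Write $B_i=\{a,b\}$ and set $x_i=\sqrt{-1}\,(\phi_{i,b}e_a-\phi_{i,a}e_b)$, so that $\phi_ix_i=0$. Put
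\[
\tau_i=-\tau_{i-1}\phi_{i,a}x_{i,a}\Bigl(\frac{f_{i-1,a}}{y_{i-1,a}}-\frac{f_{i-1,b}}{y_{i-1,b}}\Bigr)\ne0,\qquad
g_{i,k}=-\frac{\tau_{i-1}f_{i-1,k}x_{i,k}}{\tau_i\,y_{i-1,k}}\quad(k\in B_i).
\]
Then \eqref{eq:chain2} holds and $\phi_ig_i=1$. Expanding the columns of $\Delta_i$ in the basis $x_i,g_i$ of $\C^{B_i}$ defines a row $f_i$ with
\[
\Delta_i=x_if_i+g_i(y_i-\theta_iy_{i+1}).
\]
Restriction to the columns $B_{i+1}$ proves the last assertion. Since $y_i$ vanishes on $B_i$, there is a unique $E$, supported on the rows in $B_i$ and the columns outside $B_i$, with $[\Lambda,E]=g_iy_i$. We have $E^2=0$ and $EV_i=E$. Hence $S_i=I+E$ and $R_i=V_i-E$ are as required.
\end{proof}

The halves are joined as follows. Put $S_{m+1}=I$, $g_{m+1}=0$, and $U_i=R_{i-1}S_i$. From \eqref{eq:split} and $y_iS_i=y_i$ we get
\begin{equation}\label{eq:join}
[\Lambda,U_i]=x_{i-1}(f_{i-1}S_i)+(R_{i-1}g_i-\theta_{i-1}g_{i-1})y_i .
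\end{equation}
On $B_i$, the two vectors in parentheses agree with $f_{i-1}$ and $g_i$. So $U_i$ satisfies \eqref{eq:chain1} and \eqref{eq:chain2}. To start the process from a $0$-elementary matrix $V_0$, we take
\begin{equation}\label{eq:start}
R_0=V_0,\quad \tau_0=1,\quad \theta_0=0,\quad g_0=0,\quad
(x_0,f_0)=\begin{cases}(e_o,\,e_o^\tp\Delta_0)&n\text{ odd},\\(0,\,\one^\tp\Lambda)&n\text{ even}.\end{cases}
\end{equation}
Then $[\Lambda,R_0]=x_0f_0$, and $f_0,y_0$ are independent on $B_1$ whenever (b$_0$) holds.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For $M$ near $\widehat A$, the matrix $U(L)^{-1}M=V_0\cdots V_m$ satisfies the same hypotheses as $P$. Start from \eqref{eq:start} and apply Lemma~\ref{lem:split} for $i=1,\dots,m$, using \eqref{eq:rec} and $\theta_i=1$. By \eqref{eq:join}, this gives a chain with product $V_0\cdots V_m$, depending analytically on $M$. Lemma~\ref{lem:deform} completes the proof.
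\end{proof}

\section{One factor makes a matrix regular}\label{sec:generic}

We now show that the choice of $L$ is enough to achieve regularity, however special the given matrix may be.

\begin{theorem}\label{thm:generic}
Let $1\le i\le m$ and $M\in\C^{J_i\times n}$. Suppose that, for each $k\in B_i$, the columns of $M$ indexed by $J_{i+1}\cup\{k\}$ are independent. Then $L^{-1}M$ is almost regular for generic $L\in\Lo_{J_i}$. If $M[:,J_i]$ is invertible, then $L^{-1}M$ is regular for generic $L$.
\end{theorem}

In this section we abbreviate $J=J_i$, $J'=J_{i+1}$, and $B=B_i$, with $B=\{a,b\}$ when $i\ge1$. We deal with (b$_i$) first. For $G\in\C^{J\times J'}$, put
\[
\Xi(G)=G[B,:]\,G[J',:]^{-1}.
\]
Since $V_i[B,J']=\Xi(P[:,J'])$, we may regard (b$_i$) as a condition on $\Xi$.

\begin{lemma}\label{lem:b}
Let $i<m$ and let $G\in\C^{J\times J'}$ have independent columns.
\begin{enumerate}[\upshape(i)]
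\item If $i\ge1$, then for generic $L\in\Lo_J$ the matrix $\Xi(L^{-1}G)$ is defined, has no zero column, and satisfies {\upshape(b$_i$)}.
\item If $i\ge1$ and $\psi\ne0$ is a row indexed by $J$, then there is a $k\in B$ such that $\Xi(L^{-1}G)$ is defined and satisfies {\upshape(b$_i$)} for generic $L$ in the hyperplane $\psi Le_k=0$ of $\Lo_J$.
\item If $i=0$, $n$ is odd, and $G[J_1,:]$ is invertible, then $\Xi(U(L)^{-1}G)$ satisfies {\upshape(b$_0$)} for generic $L\in\Lo$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii), $\Xi=\Xi(L^{-1}G)$ is defined by Corollary~\ref{cor:descent}, with $\mathcal U$ the set of invertible matrices. Let $\Psi\in\C^{2\times J}$ have kernel $\im G$, and put $W=\Psi L$. Then $W$ has rank two and annihilates $L^{-1}G$. Hence $W[:,B]$ is invertible and
\begin{equation}\label{eq:W}
W=W[:,B]\,[\,I,\,-\Xi\,].
\end{equation}
For $L=c(\nu)c(\nu)^\tp$ with generic $\nu$, no column of $W$ vanishes. So the same is true of $W$ and $\Xi$ for generic $L\in\Lo_J$.

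By \eqref{eq:W}, condition (b$_i$) says that the four columns of $\left[\begin{smallmatrix}W\\W\Lambda\end{smallmatrix}\right]$ indexed by $B\cup B_{i+1}$ are independent. Their determinant is a polynomial in $L$, so we may test it on singular matrices $L$. Take generic $\nu_1,\nu_2,\nu_3$. The vectors $v_l=\Psi c(\nu_l)\in\C^2$ are pairwise independent. Up to scale they satisfy a single relation $\sum\kappa_lv_l=0$, and all $\kappa_l\neq0$. It follows that $v^*=\sum\kappa_l\nu_lv_l\ne0$. For $L=\sum_{l=1}^3\omega_lc(\nu_l)c(\nu_l)^\tp$, column $k$ is
\[
\sum_{l=1}^3\frac{\omega_l}{\lambda_k-\nu_l}\begin{bmatrix}v_l\\\nu_lv_l\end{bmatrix}+\begin{bmatrix}0\\\sum_l\omega_lv_l\end{bmatrix}.
\]
The functions $1$ and $1/(\lambda-\nu_l)$, $l=1,2,3$, are independent on any four of the $\lambda_k$. Thus the determinant is nonzero provided that $\omega_1\omega_2\omega_3\ne0$ and $\omega$ lies outside the plane $\{\omega:\sum\omega_lv_l\in\C v^*\}$. This proves (i).

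For $k=a,b$, the equations
\[
\psi Le_k=\sum_l\frac{\omega_l\,\psi c(\nu_l)}{\lambda_k-\nu_l}=0
\]
define two different planes in $\C^3$, neither of which is a coordinate plane. At least one of them differs from the excluded plane. This proves (ii).

In (iii), direct calculation gives $\Xi=\psi L[:,J_1]$, where $\psi_o=-1$ and $\psi[J_1]=\Xi(G)$. This is linear in $L$. For $L=c(\nu)c(\nu)^\tp$, the entries in (b$_0$) are $\psi c(\nu)\,(\lambda_o-\lambda_k)/(\lambda_k-\nu)$, $k\in B_1$. They are different for generic $\nu$.
\end{proof}

\begin{lemma}\label{lem:planes}
A nonzero vector $\kappa\in\C^J$ lies in only finitely many planes that contain both $\xi$ and $\Lambda\xi$ for some $\xi\ne0$ with $\one^\tp\xi=0$.
\end{lemma}

\begin{proof}
The linear map $\xi\mapsto p_\xi(x)=\sum_{k\in J}\xi_k\prod_{j\in J\setminus\{k\}}(x-\lambda_j)$ is injective. If $\one^\tp\xi=0$, then $p_{\Lambda\xi}=xp_\xi$. So such a plane is spanned by $\xi$ and $\Lambda\xi$, and $p_\xi$ divides $p_\kappa$. Up to scalars, $p_\kappa$ has finitely many divisors.
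\end{proof}

The difficult condition is (c$_i$). We obtain it from a stronger statement, about all linear relations among the entries of $y_i$ outside $J$, which lends itself to induction.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $P=L^{-1}M$, and regard $y_i$ as a rational function of $L$. For $\xi\in\C^n$, let $\xi^\circ$ and $\xi'$ be obtained by setting the entries in $J$ and in $J'$, respectively, to zero. By descending induction on $i$ we prove the theorem together with the following statement for invertible $M[:,J]$:
\begin{equation}\label{eq:star}
\text{if $M\xi=0$ and $y_i\xi^\circ\equiv0$, then $M\Lambda\xi=0$ and $\one^\tp\xi=0$.}
\end{equation}

\emph{Step 1: \eqref{eq:star} implies {\upshape(c$_i$)} outside $J$.} Let $k\notin J$, and choose $\xi\in\ker M$ with $\xi^\circ=e_k$. If $y_{i,k}\equiv0$, then $(\Lambda-\lambda_kI)\xi$ lies in $\ker M$ and is supported on $J$, so it vanishes. Then $\xi=e_k$, contradicting $\one^\tp\xi=0$. It therefore suffices to prove almost regularity and \eqref{eq:star}.

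\emph{Step 2: a formula for $y_i\xi^\circ$.} Put $Q=V_i[B,B]$. Suppose that $M[:,J]$ is invertible and $M\xi=0$. Let $\eta$ be the vector supported on $J$ with $M\eta=M\Lambda\xi$. Every $\zeta\in\ker M$ satisfies $P^{(i+1)}\zeta=\zeta'$, and hence $V_i[B,:]\zeta'=0$. Taking $\zeta=\xi$ and $\zeta=\Lambda\xi-\eta$ gives $\Delta_i[B,:]\xi'=-Q\eta[B]$. As $y_i$ vanishes on $B$, equation \eqref{eq:rec} yields
\begin{equation}\label{eq:formula}
y_i\xi^\circ=y_{i+1}\bigl(\xi'+\rho(Q)\bigr),
\end{equation}
where
\begin{equation}\label{eq:rho}
\rho(Q)=[\Lambda,Q]^{-1}Q\eta[B]=\frac1{\lambda_a-\lambda_b}
\begin{bmatrix}-\eta_a-\eta_bQ_{bb}/Q_{ba}\\ \eta_b+\eta_aQ_{aa}/Q_{ab}\end{bmatrix}\in\C^B.
\end{equation}

\emph{Step 3: the case $i=m$.} Here $Q=L^{-1}M[:,B]$, and we may take $L^{-1}=\left[\begin{smallmatrix}p&1\\1&q\end{smallmatrix}\right]$. Both columns of $M[:,B]$ are nonzero, so (a$_m$) holds generically. This is all that almost regularity requires. If $M[:,B]$ is invertible, then $Q_{aa}/Q_{ab}$ is a nonconstant function of $p$ and $Q_{bb}/Q_{ba}$ is a nonconstant function of $q$. Since $y_{m+1}=\one^\tp$, the vanishing of \eqref{eq:formula} forces $\eta=0$ and then $\one^\tp\xi=0$. This is \eqref{eq:star}.

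\emph{Step 4: passing to $J'$.} Let $i<m$. Choose $\nu_1$ and then $\nu_2$ generically, take $C,N$ from Lemma~\ref{lem:limit}, and put $M'=N^\tp M$. Then $M'[:,J']$ is invertible. By induction, $(L')^{-1}M'$ is regular for generic $L'\in\Lo_{J'}$. Denote its row $y_{i+1}$ by $y'$. We claim that
\begin{equation}\label{eq:indep}
\text{$y'_a$ and $y'_b$ are linearly independent functions of $L'$.}
\end{equation}

Indeed, $M[:,J]$ has corank at most one, so it induces a surjection $\C^J\to\C^J/\C c(\nu_1)$. Let $\kappa$ span its kernel. The space $\mathcal N=\C^J\cap\ker M'$ is the preimage of the line spanned by the class of $c(\nu_2)$. It is a plane through $\kappa$, and different $\nu_2$ give different planes because $|J|\geq4$. So we may assume that $\mathcal N$ is none of the planes in Lemma~\ref{lem:planes}. Given a relation $\xi_ay'_a+\xi_by'_b\equiv0$, extend $(\xi_a,\xi_b)$ to a vector $\xi\in\mathcal N$, using the invertibility of $M'[:,J']$. By \eqref{eq:star} for $M'$, we have $\Lambda\xi\in\mathcal N$ and $\one^\tp\xi=0$. Hence $\xi=0$, which proves \eqref{eq:indep}.

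\emph{Step 5: almost regularity.} Lift a generic $L'$ to $L\in\Lo_J$, and consider $P=L_t^{-1}M$ with $L_t=L+tC\Omega C^\tp$. As $t\to\infty$, we have $P\to N(L')^{-1}M'$. Thus $P[J',:]$ is regular for large $t$, and $y_{i+1}$ has a finite limit that agrees with $y'$ outside $J'$. Moreover, $V_i[B,J']\to N[B,:]N[J',:]^{-1}$. So for each $k\in J'$ the column $\Delta_i[B,k]$ has a limit $d_k\ne0$ that does not depend on $L'$.

Let $\Psi\in\C^{2\times J}$ have kernel $\im M[:,J']$. Then $\Psi C$ is invertible. By \eqref{eq:W}, we have $Q=(\Psi L_t[:,B])^{-1}\Psi M[:,B]$, and so
\[
tQ\longrightarrow Q_\Omega:=(C[B,:]^\tp)^{-1}\Omega^{-1}H,\qquad H=(\Psi C)^{-1}\Psi M[:,B].
\]
By hypothesis, both columns of $H$ are nonzero. The $2\times2$ matrix $(C[B,:]^\tp)^{-1}$ has no zero entry. Hence each row of $Q_\Omega$, taken by itself, is a generic row times $H$ when $\Omega$ is generic. In particular, $Q_\Omega$ then has no zero entry, which gives (a$_i$). For $k\in J'$, equation \eqref{eq:rec} shows that
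\[
t^{-1}y_{i,k}\longrightarrow-y'[B]\,[\Lambda,Q_\Omega]^{-1}d_k .
\]
By \eqref{eq:indep}, this is nonzero for generic $L'$. Finally, (b$_i$) holds for generic $L$ by Lemma~\ref{lem:b}(i). Each requirement thus holds on a nonempty Zariski open subset of $\Lo_J$, so all of them hold generically.

\emph{Step 6: proof of \eqref{eq:star}.} Let $M[:,J]$ be invertible, $M\xi=0$, and $y_i\xi^\circ\equiv0$. Since $\rho(tQ)=\rho(Q)$, the limit of \eqref{eq:formula} is
\[
y'\bigl(\xi'+\rho(Q_\Omega)\bigr)=0
\]
for generic $L'$ and $\Omega$. Subtracting this identity for two values of $\Omega$ and using \eqref{eq:indep}, we see that $\rho(Q_\Omega)$ is independent of $\Omega$. But now $H$ is invertible, so both ratios in \eqref{eq:rho} are nonconstant functions of $\Omega$. Hence $\eta[B]=0$ and $y'\xi'\equiv0$. By \eqref{eq:star} for $M'$, we get $\one^\tp\xi=0$ and $M'\eta=M'\Lambda\xi=0$. As $\eta$ is supported on $J'$, it vanishes. Thus $M\Lambda\xi=0$.
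\end{proof}

\section{Toeplitz decomposition of arbitrary matrices}\label{sec:all}

\begin{theorem}\label{thm:main}
Every $A\in\C^{n\times n}$ is a product of $\lfloor n/2\rfloor+2$ Toeplitz matrices.
\end{theorem}

We distinguish three cases. Call an invertible matrix $A$ \emph{exceptional} if $\widehat A[J_1,J_1]$ is singular. This means that $n$ is odd and $(\widehat A^{-1})_{oo}=0$.

\begin{proposition}\label{prop:inv}
Theorem~\ref{thm:main} holds if $A$ is invertible and not exceptional.
\end{proposition}

\begin{proof}
By \eqref{eq:rows}, Theorem~\ref{thm:generic}, and Lemma~\ref{lem:b}(iii), a generic $L\in\Lo$ satisfies the hypotheses of Theorem~\ref{thm:reg}.
\end{proof}

For an exceptional matrix, the last step of the elimination breaks down for every $L$. We construct the first link of the chain directly instead.

\begin{proposition}\label{prop:exc}
Theorem~\ref{thm:main} holds if $A$ is exceptional.
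\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $L$.} The kernel of $\widehat A[J_1,:]$ is spanned by $\widehat A^{-1}e_o$, whose entry at $o$ is zero. Order the pairs so that this vector does not vanish on $B_1$. Then $\widehat A[J_1,J_2]$ has independent columns. The row $\psi=\widehat A^{-1}[o,J_1]$ satisfies $\psi\widehat A[J_1,:]=e_o^\tp$. For $L\in\Lo$, put $w=\psi L[J_1,J_1]$. The map $L\mapsto w$ is onto, since its image contains $c_{J_1}(\nu)^\tp$ for generic $\nu$.

Write $B_1=\{a,b\}$, where $b$ is the index given by Lemma~\ref{lem:b}(ii), and take $L$ generic subject to $w_b=0$. Then $w_k\ne0$ for $k\in J_1\setminus\{b\}$. By that lemma, Corollary~\ref{cor:descent}, and Theorem~\ref{thm:generic}, the matrix $U(L)$ is invertible, $P=U(L)^{-1}\widehat A$ satisfies (b$_1$), and $P[J_2,:]$ is regular. If $m=1$, the last two requirements are vacuous and either index serves as $b$, because every hyperplane of symmetric $2\times2$ matrices contains an invertible one.

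Every matrix near $P$ factors as $WV_2\cdots V_m$, where $W$ is invertible and agrees with $I$ outside the rows $o,a,b$. The rows $y_2,\dots,y_{m+1}$ are given by \eqref{eq:rec}. If we vary $L$ and keep $\widehat A$ fixed, then
\begin{equation}\label{eq:wW}
w\,W[J_1,:]=e_o^\tp .
\end{equation}
In particular, at $P$ the support of row $a$ of $W$ is exactly the complement of $B_1$.

\emph{Step 2: the dependence of $L$ on $M$.} Since $W$ is invertible and $W[a,B_1]=0$ at $P$, we have $W[b,B_1]\ne0$ there. So we can fix a constant $d$ such that
\[
Q=\begin{bmatrix}d&W_{ba}\,y_{2,b}/y_{2,a}\\W_{ba}&W_{bb}\end{bmatrix}
\]
is invertible near $P$. Denote the rows $o,a,b$ of $W[:,B_1]Q^{-1}$ by
\[
(u_a,u_b),\qquad(\delta,\delta'),\qquad(0,1).
\]
At $P$ we have $\delta=\delta'=0$, and hence $u_a\ne0$. Move $L$ along a line transversal to the hyperplane $w_b=0$. By \eqref{eq:wW}, $\delta'=-w_b/w_a$, which has a simple zero. The implicit function theorem therefore gives an analytic function $L(M)$, for $M$ near $\widehat A$, such that $\delta'=0$ for the matrix $U(L(M))^{-1}M$. From now on $W,V_2,\dots,V_m$ belong to this matrix.

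\emph{Step 3: the chain.} Put
\[
\gamma=\frac{(\lambda_o-\lambda_b)u_b}{(\lambda_o-\lambda_a)u_a},\qquad
\kappa=\frac{(\lambda_b-\lambda_a)W_{ba}}{y_{2,a}} .
\]
As $\delta$ is small, the equations
\begin{equation}\label{eq:first}
e_a^\tp[\Lambda,W]=\delta(f_1-\kappa y_2)+y_1,\qquad e_b^\tp[\Lambda,W]=f_1+\gamma y_1
\end{equation}
determine rows $f_1$ and $y_1$. Since $W_{ab}=\delta Q_{ab}$, the solution on $B_1$ is $y_1[B_1]=0$ and $f_1[B_1]=((\lambda_b-\lambda_a)W_{ba},0)$. At $P$ we have $y_1=e_a^\tp[\Lambda,W]$, so $y_1$ has no zero outside $B_1$. If $m>1$, then $f_1,y_1$ are independent on $B_2$ by (b$_1$).

Let $x_1=e_a+e_b$, $g_1=\kappa e_a$, and $\theta_1=1$. By the choice of $Q$ and $\kappa$, there is a $1$-elementary matrix $R_1$ with
\[
R_1[B_1,B_1]=Q,\qquad[\Lambda,R_1]=x_1f_1-g_1y_2 .
\]
Put $U_1=WR_1^{-1}$, so that $U_1[:,B_1]=W[:,B_1]Q^{-1}$. We have $[\Lambda,U_1]R_1=[\Lambda,W]-U_1[\Lambda,R_1]$ and $y_1R_1=y_1$. Together with \eqref{eq:first}, this gives
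\[
[\Lambda,U_1]=e_o\alpha_1+(e_a+\gamma e_b)y_1,
\]
where $\alpha_{1,k}=(\lambda_o-\lambda_k)u_k$ for $k\in B_1$. Thus \eqref{eq:chain1} and \eqref{eq:chain2} hold for $i=1$, with $x_0=e_o$, $\tau_0=1$, and $\tau_1=-\alpha_{1,a}\neq0$.

Now apply Lemma~\ref{lem:split} for $i=2,\dots,m$ with $\theta_i=1$, and use \eqref{eq:join}. We obtain a chain with product $WV_2\cdots V_m$, depending analytically on $M$. Lemma~\ref{lem:deform} applies.
\end{proof}

For a singular matrix, we place one factor of low rank in the middle of the chain and preserve its rank during the perturbation.

\begin{proposition}\label{prop:sing}
Theorem~\ref{thm:main} holds if $A$ is singular.
\end{proposition}

\begin{proof}
We may assume that $A$ has rank $s\ge1$. Order the pairs $B_1,\dots,B_m$ by increasing real part. Put $h=m-\lceil s/2\rceil\ge0$ and $J=J_{h+1}$, and let $K$ be the complement of $J$. Choose a subspace $\mathcal F\supseteq\im A$ of dimension $|J|=2\lceil s/2\rceil$.

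\emph{Step 1: the choice of $z$ and $L$.} Column $j$ of $\widehat A$ is $n^{-1}FA(\lambda_j^{-1},\dots,\lambda_j^{-n})^\tp$. We claim that, for all but finitely many $z$, any $s$ columns belonging to consecutive roots are independent. Choose a basis of the row space of $A$ whose first nonzero entries occupy distinct positions $k_1,\dots,k_s$. Pair it with the $s$ vectors $(\lambda_j^{-1},\dots,\lambda_j^{-n})^\tp$. The determinant is a polynomial in $1/z$. The coefficient of $z^{-k_1-\dots-k_s}$ is a nonzero multiple of the Vandermonde determinant of the distinct numbers $\exp(-2\pi\sqrt{-1}\,k_l/n)$. This proves the claim. It applies in particular to the columns $J_{h+2}\cup\{k\}$, $k\in B_{h+1}$, which are consecutive and at most $s$ in number.

If $n$ is odd, then $\mathcal F$ is a proper subspace. For all but finitely many $z$, it does not contain $F^{-1}e_o=n^{-1}(1,\lambda_o^{-1},\dots,\lambda_o^{1-n})^\tp$. Fix $z$ with these properties. For either parity, restriction to the coordinates $J_1$ is then injective on $F\mathcal F$.

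Let the columns of $G\in\C^{n\times J}$ be a basis of $F\mathcal F$, and take $L\in\Lo$ generic. Apply Theorem~\ref{thm:generic} with $i=h+1$ to the columns of $\widehat A$, and Lemma~\ref{lem:b}(i) or (iii) with $i=h$ to those of $G$, passing to the relevant rows by \eqref{eq:rows} and Corollary~\ref{cor:descent}. We obtain
\begin{equation}\label{eq:XiP}
U(L)^{-1}\widehat A=\begin{bmatrix}\Xi_0\\I\end{bmatrix}P_0,\qquad \Xi_0\in\C^{K\times J},\quad P_0\in\C^{J\times n},
\end{equation}
where the first matrix on the right has the same column space as $U(L)^{-1}G$. Here $P_0$ is almost regular, and $\Xi_0[B_h,:]$ satisfies (b$_h$) and has no zero column if $h\ge1$. If $K$ is empty, $\Xi_0$ is absent. We now let $(\Xi,P)$ vary near $(\Xi_0,P_0)$.

\emph{Step 2: elimination.} For $i>h$, let $V_i,\phi_i,y_i$ be those of $P$, and put $\theta_i=1$. For $i\le h$, define an $i$-elementary matrix $V_i$ as follows. Put $V_i[B_i,B_i]=I$, let the other entries of $V_i[B_i,K]$ be generic constants, and set
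\[
V_i[B_i,J]=\Xi[B_i,:]-\sum_{i<l\le h}V_i[B_i,B_l]\,\Xi[B_l,:].
\]
Then $(V_0\cdots V_h)[:,J]=\left[\begin{smallmatrix}\Xi\\I\end{smallmatrix}\right]$, and (b$_i$) holds for all $i\le h$. For $1\le i\le h$, no column of $V_i[B_i,:]$ vanishes: for the columns in $J$, use the fact that $\Xi[B_h,:]$ has no zero column and that $V_i[B_i,B_h]$ is generic when $i<h$. Choose a generic constant row $\phi_i$ supported on $B_i$, and put $y_i=\phi_i\Delta_i$ and $\theta_i=0$. The support of $y_i$ is then exactly the complement of $B_i$.

Start from \eqref{eq:start} and apply Lemma~\ref{lem:split} for $i=1,\dots,m$. Put $U_i=R_{i-1}S_i$ for $i\ne h+1$, and let $X=R_h[:,J]$ and $Y=S_{h+1}[J,:]$. Then
\begin{equation}\label{eq:XY}
U_1\cdots U_hX=\begin{bmatrix}\Xi\\I\end{bmatrix},\qquad YU_{h+2}\cdots U_{m+1}=P,
\end{equation}
and
\begin{equation}\label{eq:XYdisp}
\Lambda X-X\Lambda=x_hf_h[J],\qquad\Lambda Y-Y\Lambda=g_{h+1}[J]\,y_{h+1},\qquad X_{kk}=Y_{kk}=1\quad(k\in J).
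\end{equation}

The row $y_{h+1}$ may have zeros on $K$, which we remove as follows. Let $E$ be diagonal, with entries $y_{h+1,k}$ on $K$ and $1$ on $J$. Replace the entries of $y_{h+1}$ on $K$ by $1$, and redefine $Y$ by \eqref{eq:XYdisp}. The old $Y$ is the new $Y$ times $E$. Replace $U_{h+2}$ by $EU_{h+2}$. This changes only diagonal entries, since the rows $K$ of $U_{h+2}$ were those of $I$. So \eqref{eq:XY} is preserved, as are \eqref{eq:chain1} and \eqref{eq:chain2} for $i\ne h+1$. All supports are now those of a chain.

\emph{Step 3: perturbation.} Define $x_i(\eps)$, $y_i(\eps)$, and, for $i\ne h+1$, the matrices $U_i(\eps)$ as in the proof of Lemma~\ref{lem:deform}. For $k\in J$, put
\[
\mu_k=\lambda_k-x_{h,k}(\eps)f_{h,k},\qquad
\beta_k=\begin{cases}g_{h+1,k}&k\in B_{h+1},\\(\mu_k-\lambda_k)/y_{h+1,k}&k\in J_{h+2}.\end{cases}
\]
Then $\mu_k-\lambda_k=\beta_ky_{h+1,k}(\eps)$ for every $k\in J$. On $B_{h+1}$ this is the relation \eqref{eq:chain2} between $f_h$ and $g_{h+1}$ supplied by Lemma~\ref{lem:split}. For $k\in J$ and $j\ne k$, set
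\[
X(\eps)_{kk}=Y(\eps)_{kk}=1,\qquad
X(\eps)_{jk}=\frac{x_{h,j}(\eps)f_{h,k}}{\lambda_j-\mu_k},\qquad
Y(\eps)_{kj}=\frac{\beta_k\,y_{h+1,j}(\eps)}{\mu_k-\lambda_j}.
\]
By \eqref{eq:XYdisp}, $X(0)=X$ and $Y(0)=Y$. With $D=\diag(\mu_k)_{k\in J}$, we have
\[
\Lambda X(\eps)-X(\eps)D=x_h(\eps)f_h[J],\qquad DY(\eps)-Y(\eps)\Lambda=\beta\,y_{h+1}(\eps).
\]
It follows that $U_{h+1}(\eps)=X(\eps)Y(\eps)$ has type $(x_h(\eps),y_{h+1}(\eps))$.

Put $H=U(L)^{-1}U_0(\eps)\cdots U_h(\eps)X(\eps)$ and
\[
\widetilde\Xi=H[K,:]\,H[J,:]^{-1},\qquad
\widetilde P=H[J,:]\,Y(\eps)U_{h+2}(\eps)\cdots U_{m+1}(\eps).
\]
The pair $(\widetilde\Xi,\widetilde P)$ is analytic in $(\Xi,P,\eps)$, and it equals $(\Xi,P)$ at $\eps=0$ by \eqref{eq:XY}. For small $\eps\ne0$, the implicit function theorem gives $(\Xi,P)$ with $(\widetilde\Xi,\widetilde P)=(\Xi_0,P_0)$. By \eqref{eq:XiP}, we then have $\widehat A=U_0(\eps)\cdots U_{m+1}(\eps)$, and Lemma~\ref{lem:type} applies.
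\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:inv}, \ref{prop:exc}, and \ref{prop:sing} cover all matrices.
\end{proof}

Combining the theorem with the two lower bounds recalled in Section~\ref{sec:why}, we obtain the following.

\begin{corollary}
For every $n$, the number $r(n)$ is $\lfloor n/2\rfloor+1$ or $\lfloor n/2\rfloor+2$. Moreover, $r(3)=3$, so that $\max_n\bigl(r(n)-\lfloor n/2\rfloor\bigr)=2$.
\end{corollary}

\section{Hankel and real decompositions}

\begin{corollary}\label{cor:hankel}
Every $A\in\C^{n\times n}$ is a product of $\lfloor n/2\rfloor+2$ Hankel matrices.
\end{corollary}

\begin{proof}
Let $\Pi$ be the permutation matrix that reverses the coordinates. If $T$ is Toeplitz, then $T\Pi$ and $\Pi T$ are Hankel. With $r=m+2$, write $A\Pi^r=T_1\cdots T_r$. Then $A=(T_1\Pi)(\Pi T_2)(T_3\Pi)\cdots$, with $r$ factors.
\end{proof}

Since the blocks $B_i$ are stable under complex conjugation, most of our construction can be carried out over $\mathbb R$.

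\begin{theorem}\label{thm:real}
Every $A\in\mathbb R^{n\times n}$ is a product of $\lceil n/2\rceil+2$ real Toeplitz matrices, and of as many real Hankel matrices. If $n$ is even, a generic $A\in\mathbb R^{n\times n}$ is a product of $n/2+1$ real Toeplitz matrices.
\end{theorem}

\begin{proof}
Let $\sigma$ act on scalars, vectors, and matrices by conjugating all entries and exchanging the two indices in each of $B_1,\dots,B_m$. It fixes $\Lambda$, $\one$, and $y_0$, and it preserves $\Lo$. A matrix $M$ is real if and only if $FMF^{-1}$ is fixed by $\sigma$.

Suppose first that $A$ is not exceptional, and in the singular case take $\mathcal F$ defined over $\mathbb R$. In Propositions~\ref{prop:inv} and \ref{prop:sing} we chose $L$, some entries of the $V_i$, and some $\phi_i$ generically. These choices range over $\sigma$-stable complex vector spaces, in which the fixed points of $\sigma$ are Zariski dense. So we may take them to be fixed. All subsequent formulas commute with $\sigma$; this is the reason for the factor $\sqrt{-1}$ in Lemma~\ref{lem:split}. For real $\eps$, the solution given by the implicit function theorem is locally unique, and is therefore fixed as well. Hence the $\tau_i$ and the matrices \eqref{eq:Ti} are real, and $m+2$ real factors suffice.

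If $A$ is exceptional, then $n$ is odd. The vector $F^{-1}e_o$ has nonzero first entry, so $TF^{-1}e_o$ takes every value as $T$ ranges over the lower triangular Toeplitz matrices. Thus $e_o^\tp FA^{-1}TF^{-1}e_o\ne0$ for a generic real Toeplitz matrix $T$. Then $T^{-1}A$ is not exceptional, and $m+3=\lceil n/2\rceil+2$ factors suffice for $A$. Shorter decompositions can be padded with the identity, and the Hankel statement follows as in Corollary~\ref{cor:hankel}.

Finally, let $n$ be even. By Theorem~\ref{thm:generic}, the regular $n\times n$ matrices form a nonempty Zariski open set. So $\Lambda\widehat A$ is regular for generic real $A$. The space $\Lo$ contains each $e_ke_k^\tp=\lim_{\nu\to\lambda_k}(\lambda_k-\nu)^2c(\nu)c(\nu)^\tp$, and we may take $L=\Lambda^{-1}$ in Theorem~\ref{thm:reg}. Then $T_0=I$ in \eqref{eq:Ti}, which leaves $m+1$ real factors.
\end{proof}

What remains of the conjecture of Ye and Lim is a choice between two values for each $n\ge4$. A product of $\lfloor n/2\rfloor+1$ Toeplitz matrices has $n-1$ parameters to spare when $n$ is even and none when $n$ is odd. This suggests that $r(n)=\lceil n/2\rceil+1$ for all $n\ge2$. Theorem~\ref{thm:main} gives this upper bound for odd $n$, and the parameter count gives this lower bound for even $n$. We have not proved the other two inequalities for $n\ge4$.

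\end{document}
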